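\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amsthm,amsfonts}
\usepackage[utf8]{inputenc}

\newcommand\R{\mathbb{R}}
\newcommand\calD{\mathcal{D}}
\newcommand\SO{\mathrm{SO}}
\DeclareMathOperator{\Curl}{curl}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\osc}{osc}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\begin{document}
\begin{center}
{\LARGE Sharp rigidity estimates for incompatible fields\\[1mm] via punctured cubes\\[5mm]}
{Claude. Autonomous unpublished manuscript}\\[5mm]
\begin{minipage}[c]{0.8\textwidth}
This note gives an elementary proof of the critical rigidity estimate, and of the critical Korn inequality, for matrix fields whose curl is a finite measure. One argument covers every dimension $n\ge2$ and every bounded Lipschitz domain. It uses no estimate of Bourgain--Brezis type: the critical exponent is reached by removing from each dyadic cube the small subcube that carries the most incompatibility.
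\end{minipage}
\end{center}

\section{Introduction}

A deformation gradient that stays close to the set of rotations is close to a single rotation. Precisely, if $B\subset\R^n$ is a ball and $1<q<\infty$, then every $u\in W^{1,q}(B;\R^n)$ satisfies
\begin{equation}\label{compatible}
\min_{F\in K}\|Du-F\|_{L^q(B)}\le c(n,q)\,\|\dist(Du,K)\|_{L^q(B)}
\end{equation}
with $K=\SO(n)$. This is the rigidity estimate of Friesecke, James and M\"uller \cite{FJM}. It also holds when $K$ is the space of antisymmetric matrices, and is then Korn's inequality. For both statements with general $q$ see \cite{CDM} or \cite[Theorems~2.1 and~3.1]{Con}.

In a crystal with dislocations the elastic strain $\beta$ is no longer a gradient. The defects are described by the distribution
\[
(\Curl\beta)_{ijk}:=\partial_k\beta_{ij}-\partial_j\beta_{ik},
\]
which is typically a singular measure. One therefore needs \eqref{compatible} with an error given by the total variation $|\Curl\beta|(\Omega)$, and scaling singles out the exponent $1^*:=n/(n-1)$. We give a new proof of the following two theorems of Conti and Garroni \cite{CG}.

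\begin{theorem}\label{rigidity}
Let $n\ge2$ and let $\Omega\subset\R^n$ be a bounded connected open set with Lipschitz boundary. If $\beta\in L^1(\Omega;\R^{n\times n})$ and $\Curl\beta$ is a finite Radon measure, then some $R\in\SO(n)$ satisfies
\begin{equation}\label{f-rigidity}
\|\beta-R\|_{L^{1^*}(\Omega)}\le C\left(\|\dist(\beta,\SO(n))\|_{L^{1^*}(\Omega)}+|\Curl\beta|(\Omega)\right),
\end{equation}
where $C$ depends only on $n$ and $\Omega$.
\end{theorem}

\begin{theorem}\label{korn}
Under the same assumptions, some antisymmetric matrix $A$ satisfies
\begin{equation}\label{f-korn}
\|\beta-A\|_{L^{1^*}(\Omega)}\le C\left(\|\beta+\beta^T\|_{L^{1^*}(\Omega)}+|\Curl\beta|(\Omega)\right),
\end{equation}
where $C$ depends only on $n$ and $\Omega$.
\end{theorem}

In the plane, \eqref{f-korn} goes back to Garroni, Leoni and Ponsiglione \cite{GLP} and \eqref{f-rigidity} to M\"uller, Scardia and Zeppieri \cite{MSZ}. Both papers rely on an inequality of Bourgain and Brezis \cite{BB}.

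For $n\ge3$, Lauteri and Luckhaus \cite{LL} obtained the weak-$L^{1^*}$ version of \eqref{f-rigidity}. The proof of the strong version in \cite{CG} approximates $\beta$ in $L^{1^*}$ of a cube by a gradient, using a Hodge decomposition and the Bourgain--Brezis div-curl estimate. It then passes to $\Omega$ by a Whitney covering and a weighted Poincar\'e inequality. A short route to the div-curl estimate is due to Van Schaftingen \cite{VS}. That estimate is false for $n=2$, however, so the plane requires a separate proof. The linear theory in \cite{GS,GLN} also rests on estimates of Bourgain--Brezis type.

The proof below is the same in all dimensions. We approximate $\beta$ by a gradient only in $L^q$ with $q<1^*$, and only on balls, where it is enough to integrate along segments. The resulting subcritical estimate then improves by itself to the critical one, because a cube remains connected when a small subcube is removed. Besides \eqref{compatible} and basic measure theory, the only tool is the Hardy--Littlewood maximal theorem. No Hodge decomposition is needed. Since the argument may ignore a small part of each cube, it also reaches the boundary without a Whitney covering or a weighted Poincar\'e inequality.

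Three ingredients are borrowed. The integration along segments is the averaged homotopy formula of Iwaniec and Lutoborski \cite{IL}, which was applied to rigidity in \cite{LL}. The telescoping sum in Step~1 below, with the choice of subcubes of maximal mass, is a device used by Stolyarov \cite{Sto} for Maz'ya's $\Phi$-inequalities; see \cite{ASW} for a related martingale model and \cite{DDSWY} for a recent application to Bourgain--Brezis estimates. Step~3 is the classical level-set argument for the John--Str\"omberg maximal function \cite{Str,JT}. What we add is the use of punctured cubes in Step~2, which connects them. All three are proved here in the form in which they are needed.

\section{Proof of the results}

We set $s:=1^*\in(1,2]$. For a ball $B$, we write $\lambda B$ for the concentric ball with $\lambda$ times the radius. For $U$ bounded and open, $f:U\to\R^N$ and $1\le p<\infty$, let
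\[
\osc_p(f,U):=\min_{m\in\R^N}\|f-m\|_{L^p(U)}\in[0,\infty].
\]
If $U$ is connected and is the union of finitely many open sets $U_i$, then
\begin{equation}\label{glue}
\osc_p(f,U)\le c\sum_i\osc_p(f,U_i).
\end{equation}
Indeed, the optimal constants $m_i$ obey
$|U_i\cap U_j|^{1/p}|m_i-m_j|\le\osc_p(f,U_i)+\osc_p(f,U_j)$,
and any two of the sets are joined by a chain of overlapping ones. The constant in \eqref{glue} depends only on $p$ and on the family $(U_i)$, and does not change if the family is translated or dilated.

\begin{lemma}\label{improve}
Let $\Omega$ be as in Theorem~\ref{rigidity}, $1\le q<s$ and $\lambda\ge1$. Let $f:\Omega\to\R^N$ be measurable, $g\in L^s(\Omega)$, and $\mu$ a finite nonnegative Borel measure on $\Omega$. Assume that
\begin{equation}\label{hyp}
\osc_q(f,B)\le\|g\|_{L^q(\lambda B)}+|B|^{\frac1q-\frac1s}\mu(\lambda B)
\end{equation}
for every ball $B$ with $\lambda B\subset\Omega$. Then, with $c=c(n,\Omega,q,\lambda)$,
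\begin{equation}\label{concl}
\osc_s(f,\Omega)\le c\left(\|g\|_{L^s(\Omega)}+\mu(\Omega)\right).
\end{equation}
\end{lemma}

Used directly, \eqref{hyp} leads to the function $\sup_{B\ni x}|B|^{-1/s}\mu(B)$, and hence only to a weak-type bound, as in \cite{FPW}. For $\mu=\delta_0$ this function is a multiple of $|x|^{1-n}$, which just fails to be locally in $L^s$. The remedy is to use \eqref{hyp} only on balls that avoid the place where $\mu$ is most concentrated.

\begin{proof}
In Steps 1--3 we take $\Omega=(0,1)^n$ and extend $f$, $g$ and $\mu$ by zero. Let $\calD_j$ be the partition of $Q_0:=[0,1)^n$ into half-open cubes of side $2^{-j}$, and let $\calD:=\bigcup_{j\ge0}\calD_j$. For $Q\in\calD_j$, choose $Q^*$ to maximize $\mu(P)$ among the cubes $P\in\calD_{j+5}$ contained in $Q$.

\medskip\noindent
\emph{Step 1. The remaining masses are summable:}
\begin{equation}\label{sum}
\sum_{Q\in\calD}\mu(Q\setminus Q^*)^s\le\frac5{s-1}\,\mu(\Omega)^s.
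\end{equation}
Write $\mu(Q^*)=\theta\mu(Q)$ with $\theta\in[0,1]$. The subcubes $P$ above satisfy $\sum_P\mu(P)^s\le\mu(Q^*)^{s-1}\mu(Q)$. By concavity, $1-\theta^{s-1}\ge(s-1)(1-\theta)\ge(s-1)(1-\theta)^s$. Hence
\[
\mu(Q)^s-\sum_P\mu(P)^s\ge(1-\theta^{s-1})\,\mu(Q)^s\ge(s-1)\,\mu(Q\setminus Q^*)^s.
\]
Summed over $Q\in\calD_j$, the left-hand side gives $S_j-S_{j+5}$, where $S_j:=\sum_{Q\in\calD_j}\mu(Q)^s\le\mu(\Omega)^s$. The sum over $j$ telescopes, and \eqref{sum} follows.

\medskip\noindent
\emph{Step 2. The function is nearly constant on most of each cube.}
Let $\varepsilon:=2^{-n-5}$ and $Q\in\calD$. Since $n\ge2$, the open set $U:=(\operatorname{int}Q)\setminus\overline{Q^*}$ is connected, and $|Q\setminus U|=2^{-5n}|Q|<\frac\varepsilon2|Q|$. There are therefore finitely many balls $B_i$ with $\lambda B_i\subset U$ whose union $V$ is connected and satisfies $|Q\setminus V|\le\frac\varepsilon2|Q|$: cover a large compact subset of $U$ by such balls, and add more along paths joining their centers.

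Up to translation and dilation there are only $32^n$ pairs $(Q,Q^*)$, and we choose the balls once for each of them. Then \eqref{glue} and \eqref{hyp} give $m_Q\in\R^N$ with
\[
\|f-m_Q\|_{L^q(V)}\le c\left(\|g\|_{L^q(Q)}+|Q|^{\frac1q-\frac1s}\mu(Q\setminus Q^*)\right),
\]
where $c=c(n,q,\lambda)$. By Chebyshev's inequality on $V$, and since $|Q\setminus V|\le\frac\varepsilon2|Q|$,
\begin{equation}\label{most}
|\{x\in Q:|f(x)-m_Q|>a_Q\}|\le\varepsilon|Q|,
\end{equation}
where
\[
a_Q:=c\,(2/\varepsilon)^{\frac1q}\left(|Q|^{-\frac1q}\|g\|_{L^q(Q)}+|Q|^{-\frac1s}\mu(Q\setminus Q^*)\right).
\]
Let $G:=\sup_{Q\in\calD}a_Q\chi_Q$, and let $M$ be the Hardy--Littlewood maximal operator. Then
\[
G^s\le c\,\big(M(|g|^q)\big)^{s/q}+c\sum_{Q\in\calD}\mu(Q\setminus Q^*)^s\,\frac{\chi_Q}{|Q|}.
\]
As $M$ is bounded on $L^{s/q}$, integrating and using \eqref{sum} yields
\begin{equation}\label{G}
\|G\|_{L^s(\Omega)}\le c\left(\|g\|_{L^s(\Omega)}+\mu(\Omega)\right).
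\end{equation}

\medskip\noindent
\emph{Step 3. Level sets.}
Subtracting a constant from $f$, we assume $m_{Q_0}=0$. We claim that the sets $E_t:=\{x\in Q_0:|f(x)|>t\}$ satisfy
\begin{equation}\label{level}
|E_{3t}|\le|\{G>t\}|+\tfrac1{16}|E_t|\qquad\text{for all }t>0.
\end{equation}
If $t<a_{Q_0}$, then $G>t$ on all of $Q_0$ and the claim is clear. Otherwise $|E_t|\le\varepsilon$ by \eqref{most}. Consider the maximal cubes $Q\in\calD$ with $|E_t\cap Q|>2^{-n-1}|Q|$. They are disjoint, their total volume is at most $2^{n+1}|E_t|$, and by Lebesgue's density theorem they cover almost all of $E_t\supset E_{3t}$. None of them is $Q_0$, so comparison with the parent cube gives $|E_t\cap Q|\le\frac12|Q|$.

Those with $a_Q>t$ lie in $\{G>t\}$. If instead $a_Q\le t$, then by \eqref{most} and $\frac12+\varepsilon<1$ there is a point of $Q$ at which both $|f|\le t$ and $|f-m_Q|\le t$. Thus $|m_Q|\le2t$, and \eqref{most} gives $|E_{3t}\cap Q|\le\varepsilon|Q|$. Since $2^{n+1}\varepsilon=\frac1{16}$, summing over the cubes proves \eqref{level}.

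The integral $I(T):=\int_0^Tst^{s-1}|E_t|\,dt$ is finite for each $T>0$. By \eqref{level} and $3^s\le9$,
\[
I(T)\le I(3T)=3^s\int_0^Tst^{s-1}|E_{3t}|\,dt\le9\|G\|^s_{L^s(\Omega)}+\tfrac9{16}I(T).
\]
We absorb the last term and let $T\to\infty$, obtaining $\|f\|^s_{L^s(\Omega)}\le21\|G\|^s_{L^s(\Omega)}$. With \eqref{G}, this proves the lemma for the unit cube, for every $\lambda\ge1$.

\medskip\noindent
\emph{Step 4. Change of variables.}
By compactness of its closure, a bounded Lipschitz set $\Omega$ is a finite union of sets $\omega=\Phi((0,1)^n)$ with $\Phi:\R^n\to\R^n$ a bi-Lipschitz bijection. Indeed, near a boundary point one composes similarities with the map $(x',x_n)\mapsto(x',x_n+h(x'))$, where the graph of $h$ describes $\partial\Omega$.

Let $L$ be a Lipschitz constant for $\Phi$ and $\Phi^{-1}$. For $B=B(x,r)$ and $B'=B(\Phi(x),Lr)$ we have
\[
\Phi(B)\subset B'\qquad\text{and}\qquad\lambda B'\subset\Phi(\lambda L^2B).
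\]
Hence, for a suitable $c=c(n,L)$, the functions $f\circ\Phi$ and $c\,g\circ\Phi$ and the measure $E\mapsto c\,\mu(\Phi(E))$ satisfy \eqref{hyp} on the unit cube, with $\lambda L^2$ in place of $\lambda$. Applying the case already proved and changing variables back, we bound each $\osc_s(f,\omega)$ by the right-hand side of \eqref{concl}. Since $\Omega$ is connected, \eqref{glue} concludes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{rigidity}]
Let $K:=\SO(n)$ and $q:=(1+s)/2$. We may assume that $\dist(\beta,K)\in L^s(\Omega)$. We shall verify \eqref{hyp} for $f=\beta$.

Suppose first that $B$ is the unit ball and that $\beta$ is smooth on $\overline B$. For $x,y\in B$ put $z_t:=tx+(1-t)y$ and
\[
u^y(x):=\int_0^1\beta(z_t)(x-y)\,dt,\qquad u(x):=\frac1{|B|}\int_Bu^y(x)\,dy.
\]
Differentiating $u^y$ and comparing with $\beta(x)=\int_0^1\frac d{dt}\big(t\beta(z_t)\big)\,dt$, we find
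\[
\beta_{ij}(x)-\partial_ju^y_i(x)=\sum_k\int_0^1t\,(\Curl\beta)_{ijk}(z_t)\,(x_k-y_k)\,dt.
\]
We average over $y$ and change variables to $z=z_t\in B$ and $\tau=1-t$. Since $dy=\tau^{-n}dz$ and $|x-z|\le2\tau$,
\[
|\beta-Du|(x)\le c\int_B|\Curl\beta|(z)\int_{|x-z|/2}^1\frac{d\tau}{\tau^n}\,dz
\le c\int_B\frac{|\Curl\beta|(z)}{|x-z|^{n-1}}\,dz.
\]
The kernel $|x|^{1-n}$ belongs to $L^q(2B)$ because $q<s$. Hence $\|\beta-Du\|_{L^q(B)}\le c\|\Curl\beta\|_{L^1(B)}$, and \eqref{compatible} with the triangle inequality gives
\[
\osc_q(\beta,B)\le c\,\|\dist(\beta,K)\|_{L^q(B)}+c\,\|\Curl\beta\|_{L^1(B)}.
\]

Now let $\beta$ be as in the theorem, and let $B$ be any ball with $2B\subset\Omega$. For small $\delta$, the mollifications $\beta_\delta$ satisfy $\|\Curl\beta_\delta\|_{L^1(B)}\le|\Curl\beta|(2B)$. As $K$ is bounded, $\beta\in L^s(\Omega)$, and so $\beta_\delta\to\beta$ in $L^q(B)$. We rescale the last estimate to $B$, apply it to $\beta_\delta$, and let $\delta\to0$. This gives, with $c=c(n)$,
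\begin{equation}\label{subcritical}
\osc_q(\beta,B)\le c\,\|\dist(\beta,K)\|_{L^q(B)}+c\,|B|^{\frac1q-\frac1s}|\Curl\beta|(2B).
\end{equation}
Thus Lemma~\ref{improve} applies with $\lambda=2$, $g=c\dist(\beta,K)$ and $\mu=c|\Curl\beta|$. It provides a matrix $F$ such that $\|\beta-F\|_{L^s(\Omega)}$ is bounded by the right-hand side of \eqref{f-rigidity}. If $R$ is a point of $K$ closest to $F$, then $|F-R|\le|F-\beta|+\dist(\beta,K)$ pointwise. Therefore
\[
|\beta-R|\le2|\beta-F|+\dist(\beta,K),
\]
and \eqref{f-rigidity} follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{korn}]
Take for $K$ the antisymmetric matrices, so that $\dist(\beta,K)=\frac12|\beta+\beta^T|$. The boundedness of $K$ was used above only for the limit $\delta\to0$. In the present case $\beta_\delta+\beta_\delta^T\to\beta+\beta^T$ in $L^q(B)$, so $\osc_q(\beta_\delta,B)$ stays bounded. Since $\beta_\delta\to\beta$ in $L^1(B)$, the optimal constants in $\osc_q(\beta_\delta,B)$ stay bounded as well. Fatou's lemma along a subsequence gives \eqref{subcritical}, and we conclude as before.
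\end{proof}

\end{document}
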